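\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diam}{\mathsf{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Almost sure positivity for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

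\begin{document}

\begin{abstract}
Haglund conjectured that $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ is Schur positive, and the structure constants of the Macdonald polynomials are conjectured to be nonnegative for $0\le q,t<1$. We prove that, at fixed real parameters, both inequalities hold for almost all partitions with respect to Plancherel measures. For the first one this covers every $k\ge2$ and every $q>0$. For the second one it covers all $q,t\in(-1,1)$, for factors of comparable degrees. In both cases the coefficients are asymptotic to a positive normalization times a product of Mehler kernels. The main step is an analogue, at fixed $q$ and $t$, of Kerov's central limit theorem for characters. The appendix treats Jack polynomials, and gives the corresponding result for a recent conjecture of Anshelevich and Huang. The conjectures themselves remain open.
\end{abstract}

\maketitle
\tableofcontents

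\section{Introduction}

Haglund conjectured (see \cite[Eq.~(1)]{AHW}) that for every positive integer $k$ the Schur coefficients of $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ lie in $\mathbb N[q]$, where $J_\mu$ is the integral form Macdonald polynomial. Special families of partitions were treated by Yoo \cite{Yoo12,Yoo15} and by Bhattacharya \cite{Bh}; see \cite{HKOY} for a recent account. Even the nonnegativity of these coefficients at a real point $q>0$ is open. For $k=2$ it was obtained from Gelfand pairs, by He \cite{He} when $q$ is an odd prime power and by Anshelevich and Huang \cite{AH} when $q=1$. The latter authors also conjectured an extension to the change of basis between two families of Jack polynomials.

A second problem concerns products. Stanley \cite{St} conjectured a strong form of positivity for the structure constants of Jack polynomials, and those of Macdonald polynomials are expected to be nonnegative for $0\le q,t<1$, see Matveev \cite{Mat}. This is classical when one factor is a row or a column, and at special values of the parameters for which the constants have a meaning in group theory.

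\medskip

Here we prove both inequalities for \emph{almost all} partitions, with the parameters fixed and the size tending to infinity. More precisely, we find sets of partitions of Plancherel measure $1-o(1)$ such that \emph{every} coefficient indexed by elements of these sets is strictly positive, and we determine these coefficients up to a factor $1+o(1)$. We know of no earlier result of this kind at a fixed generic pair $(q,t)$. We stress that we do not prove the conjectures in full: an exceptional set of partitions is left out, and we evaluate Haglund's polynomials at real points rather than control their coefficients in $q$.

For Schur functions, the size of Littlewood--Richardson coefficients near the Plancherel shape was studied by Pak, Panova and Yeliussizov \cite{PPY}. Slonim \cite{Sl} showed that such a coefficient can vanish even if its three partitions have nearly maximal dimension. Statements for almost all partitions are also known for Kronecker coefficients \cite{LS}.

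\medskip

Our main tool is a limit theorem for the power sum coefficients of a random Macdonald polynomial. For Schur functions it is due to Kerov \cite{Ke} (see also \cite{IO}), and for Jack polynomials to Do\l\k{e}ga and F\'eray \cite{DF}. Their proofs use the fact that normalized characters span an algebra of polynomial functions of the partition. We have no such algebra at fixed $(q,t)$, and we argue differently. We show that multiplication by $p_r$ changes a diagram only locally, and that the measure changes slowly under local moves. Hence this operator plus its adjoint acts asymptotically as multiplication by a function, and this forces the recurrence of the Hermite polynomials.

\medskip

We recall the conjectures in Section~\ref{sec:conj} and state our theorems in Section~\ref{sec:thm}. Section~\ref{sec:SF} contains the notation and two estimates for Pieri coefficients. Section~\ref{sec:growth} shows that the measure changes slowly, and Section~\ref{sec:CLT} deduces the limit theorem. We apply it to changes of basis in Section~\ref{sec:conn} and to products in Section~\ref{sec:LR}. Some questions are collected in Section~\ref{sec:open}, and the Appendix deals with Jack polynomials.

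\section{The positivity conjectures}\label{sec:conj}

\emph{Our conventions on symmetric functions are those of \cite{Mac}; see also Section~\ref{sec:SF}.}

\begin{definition}
A \emph{parameter} is either a pair $(q,t)\in(-1,1)^2$ or a real number $\alpha>0$. Accordingly we put
\[
\beta_r\coloneqq r\,\frac{1-q^r}{1-t^r}\qquad\text{or}\qquad \beta_r\coloneqq r\alpha ,
\]
and we give the real algebra of symmetric functions the scalar product in which the $p_\rho$ are orthogonal and $\|p_\rho\|^2=\prod_r\beta_r^{m_r(\rho)}m_r(\rho)!$. We write $P_\lambda$ for the corresponding monic Macdonald or Jack polynomials. Objects attached to a second parameter carry a prime.
\end{definition}

The \emph{connection coefficients} $u_{\mu\lambda}$ and the \emph{structure constants} $g_{\lambda\mu}^\nu$ are defined by
\[
P_\mu=\sum_\lambda u_{\mu\lambda}P'_\lambda\qquad\text{and}\qquad P_\lambda P_\mu=\sum_\nu g_{\lambda\mu}^\nu P_\nu .
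\]
For $q=t$, or $\alpha=1$, we have $P_\lambda=s_\lambda$. Let $\mathsf H^{(k)}_{\mu\lambda}(q)$ be the coefficient of $s_\lambda$ in
\begin{equation}\label{eq:Hag}
\frac{J_\mu(x;q,q^k)}{(1-q)^{|\mu|}}=\prod_{s\in\mu}\bigl[a_\mu(s)+k(l_\mu(s)+1)\bigr]_q\cdot P_\mu(x;q,q^k).
\end{equation}

\begin{conjecture}[Haglund]\label{conj:H}
For all $k\ge1$ and all $\lambda,\mu\vdash n$ we have $\mathsf H^{(k)}_{\mu\lambda}(q)\in\mathbb N[q]$.
\end{conjecture}

\begin{conjecture}[Anshelevich and Huang]\label{conj:AH}
For two Jack parameters $\alpha,\alpha'$, all the $u_{\mu\lambda}$ are nonnegative if and only if $\alpha'/\alpha$ is an integer.
\end{conjecture}

\begin{conjecture}[see \cite{Mat}]\label{conj:M}
For $0\le q,t<1$ all the $g^\nu_{\lambda\mu}$ are nonnegative.
\end{conjecture}

\begin{definition}
For $\lambda\vdash n$, let $f_\lambda>0$ be the coefficient of $x_1\cdots x_n$ in $P_\lambda$. The \emph{Plancherel measure} of the parameter is the probability measure
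\[
M_n(\lambda)\coloneqq\frac{\<p_1^n,P_\lambda\>^2}{\|p_1^n\|^2\,\|P_\lambda\|^2}=\frac{\beta_1^n f_\lambda^2}{n!\,\|P_\lambda\|^2}.
\]
We write $\E_n$ for its expectation. A sequence of sets $\cT_n$ of partitions of $n$ is \emph{typical} if $M_n(\cT_n)\to1$.
\end{definition}

For Schur functions $M_n$ is the Plancherel measure of $\mathfrak S_n$. In general it is the Macdonald measure \cite{BC} with two Plancherel specializations, conditioned on the size.

\section{The positivity theorems}\label{sec:thm}

Let $\cP$ be the set of partitions with no part equal to $1$, including $\emptyset$.

\begin{definition}
For $\lambda\vdash n$ and $\rho\in\cP$, the \emph{normalized character} $X_\rho(\lambda)$ is defined by
\begin{equation}\label{eq:X}
\frac{n!}{f_\lambda}P_\lambda=\|p_1^n\|\sum_{\rho\in\cP,\ |\rho|\le n}X_\rho(\lambda)\,\Omega_{n,\rho},
\qquad \Omega_{n,\rho}\coloneqq\frac{p_\rho\,p_1^{n-|\rho|}}{\|p_\rho\,p_1^{n-|\rho|}\|},
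\end{equation}
and by $X_\rho(\lambda)\coloneqq0$ if $|\rho|>n$. Thus $X_\emptyset=1$. We write $X_r\coloneqq X_{(r)}$ and $X\coloneqq(X_r)_{r\ge2}$.
\end{definition}

Let $H_m$ be the Hermite polynomials, orthonormal for the standard Gaussian law, so that
\begin{equation}\label{eq:Herm}
xH_m(x)=\sqrt{m+1}\,H_{m+1}(x)+\sqrt m\,H_{m-1}(x).
\end{equation}
For a sequence $x=(x_r)_{r\ge 2}$ put $H_\rho(x)\coloneqq\prod_rH_{m_r(\rho)}(x_r)$.

\begin{theorem}\label{thm:CLT}
Fix a parameter. Under $M_n$, as $n\to\infty$, we have $X_\rho-H_\rho(X)\to0$ in probability for every $\rho\in\cP$, and $X_2,X_3,\dots$ converge jointly in law to independent standard Gaussian variables.
\end{theorem}

For $0\le\theta<1$, Mehler's formula \cite[Section~6.1]{AAR} states that
\begin{equation}\label{eq:Mehler}
K_\theta(x,y)\coloneqq\sum_{m\ge0}\theta^mH_m(x)H_m(y)=\frac1{\sqrt{1-\theta^2}}\exp\Bigl(\frac{2\theta xy-\theta^2(x^2+y^2)}{2(1-\theta^2)}\Bigr)>0 .
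\end{equation}
For sequences indexed by $r\ge2$ we set $\cK_\theta(x,y)\coloneqq\prod_{r\ge2}K_{\theta_r}(x_r,y_r)$ and $\theta_\rho\coloneqq\prod_i\theta_{\rho_i}$.

\begin{theorem}\label{thm:conn}
Fix two parameters, put $\theta_r\coloneqq\sqrt{(\beta'_r/\beta_r)(\beta_1/\beta'_1)^r}$, and assume that
\begin{equation}\label{eq:hyp}
\sup_{r\ge2}\theta_r^{1/r}<1 .
\end{equation}
There are sets $\cT_n$ and $\cT'_n$, typical for $M_n$ and $M'_n$ respectively, such that
\[
u_{\mu\lambda}=(1+o(1))\,\frac{f_\mu}{f'_\lambda}\,M'_n(\lambda)\,\cK_\theta\bigl(X(\mu),X'(\lambda)\bigr)
\]
uniformly in $\mu\in\cT_n$ and $\lambda\in\cT'_n$. In particular, for large $n$ all these coefficients are positive.
\end{theorem}

\begin{corollary}\label{cor:conn}
Theorem~\ref{thm:conn} applies in the following cases:
\begin{enumerate}
\item to distinct pairs $(q,t)$ and $(q',t')$ with $q'\le q$ and $t\le t'$, hence to the Schur expansion of $P_\mu(x;q,t)$ whenever $-1<t<q<1$;
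\item to Jack parameters $\alpha<\alpha'$.
\end{enumerate}
Moreover, for every integer $k\ge2$ and every real $q>0$, we have $\mathsf H^{(k)}_{\mu\lambda}(q)>0$ for all $\mu$ in a typical set and all $\lambda$ in a set typical for the Plancherel measure of $\mathfrak S_n$. Here the parameter for $\mu$ is $(q,q^k)$ if $q<1$, it is $\alpha=1/k$ if $q=1$, and it is $(q^{-1},q^{-k})$ if $q>1$.
\end{corollary}

\begin{theorem}\label{thm:LR}
Fix $q,t\in(-1,1)$ and $\varepsilon>0$. For each large $n$ let $n=n_1+n_2$ with $\gamma_i\coloneqq n_i/n\ge\varepsilon$, and put
\[
\theta_r\coloneqq\sqrt{\gamma_1^r+\gamma_2^r},\qquad
z_r(\lambda,\mu)\coloneqq\frac{\gamma_1^{r/2}X_r(\lambda)+\gamma_2^{r/2}X_r(\mu)}{\theta_r}.
\]
There are sets of partitions of $n_1$, $n_2$ and $n$, each of Plancherel measure $1-o(1)$, such that
\[
g_{\lambda\mu}^\nu=(1+o(1))\binom n{n_1}\frac{f_\lambda f_\mu}{f_\nu}\,M_n(\nu)\,\cK_\theta\bigl(z(\lambda,\mu),X(\nu)\bigr)
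\]
uniformly for $\lambda$, $\mu$ and $\nu$ in these sets. In particular, for large $n$ all these structure constants are positive.
\end{theorem}

Extracting the coefficient of $x_1\cdots x_n$ gives
\begin{equation}\label{eq:mass}
\sum_\lambda u_{\mu\lambda}\frac{f'_\lambda}{f_\mu}=1\qquad\text{and}\qquad
\sum_\nu g^\nu_{\lambda\mu}\binom n{n_1}^{-1}\frac{f_\nu}{f_\lambda f_\mu}=1 .
\end{equation}
The exceptional coefficients are also negligible in these sums.

\begin{corollary}\label{cor:mass}
Under the hypotheses of Theorems~\ref{thm:conn} and~\ref{thm:LR} respectively, the total of the negative terms in each sum \eqref{eq:mass} tends to $0$ in mean. Here $\mu$ has law $M_n$ in the first sum, and $(\lambda,\mu)$ has law $M_{n_1}\times M_{n_2}$ in the second.
\end{corollary}

\begin{remark}
The coefficient of $s_{(1,1,1)}$ in $P_{(3)}$ is $(q-t)(q^2-t)/\bigl((1-qt)(1-q^2t)\bigr)$, which is negative for $0<q^2<t<q<1$. So Corollary~\ref{cor:conn} includes parameters at which Schur positivity fails. The integrality conditions in Conjectures~\ref{conj:H} and~\ref{conj:AH} play no role for typical partitions.
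\end{remark}

\section{Symmetric functions}\label{sec:SF}

\subsection{Notation}

We draw diagrams in matrix coordinates, and $a_\mu(s)$, $l_\mu(s)$ are the arm and the leg of a cell $s$. We write $|s-s'|$ for the $\ell^1$ distance of two cells, and $\mu\nearrow\lambda$ if $\lambda=\mu+s$ for a single cell $s$. A partition of $n$ has $O(\sqrt{n+1})$ addable and removable cells. The number of partitions of $d$ is $e^{O(\sqrt d)}$.

The positive constants $C$ and $c$ may depend on the parameters and on fixed data such as $r$ or $\rho$. They never depend on $n$ or on the partitions of growing size. We write $y\asymp y'$ for $cy'\le y\le Cy'$.

Let $a_r^*$ be multiplication by $\beta_r^{-1/2}p_r$. Its adjoint is $a_r=\beta_r^{1/2}\,\partial/\partial p_r$. We put $\widehat P_\lambda\coloneqq P_\lambda/\|P_\lambda\|$, $\Omega_n\coloneqq\Omega_{n,\emptyset}$, and
\[
A_r(\mu,\nu)\coloneqq\<a_r^*\widehat P_\mu,\widehat P_\nu\>,\qquad A\coloneqq A_1,\qquad
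\varphi(\lambda)\coloneqq\<\Omega_{|\lambda|},\widehat P_\lambda\>=\sqrt{M_{|\lambda|}(\lambda)} .
\]

\subsection{Some basic identities}

Both $\{\Omega_{n,\rho}\}$ and $\{\widehat P_\lambda\}$ are orthonormal bases in degree $n$, and \eqref{eq:X} says that
\begin{equation}\label{eq:Om}
\Omega_{n,\rho}=\sum_{\lambda\vdash n}\varphi(\lambda)X_\rho(\lambda)\widehat P_\lambda .
\end{equation}
Hence the $X_\rho$ with $|\rho|\le n$ are orthonormal in $L^2(M_n)$. For $r\ge2$ and $m=m_r(\rho)$ we have
\begin{equation}\label{eq:ladder}
a_r^*\Omega_{n-r,\rho}=\sqrt{m+1}\,\Omega_{n,\rho\cup r},\qquad a_r\Omega_{n,\rho}=\sqrt m\,\Omega_{n-r,\rho\setminus r},
\end{equation}
where a term with a factor $\sqrt0$ is omitted. Similarly $a_1^*\Omega_{n-1,\rho}=\sqrt{n-|\rho|}\,\Omega_{n,\rho}$ and $a_1\Omega_{n,\rho}=\sqrt{n-|\rho|}\,\Omega_{n-1,\rho}$. Taking $\rho=\emptyset$ we get, for $\lambda\vdash n$ and $\mu\vdash n-1$,
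\begin{equation}\label{eq:harm}
\sum_{\kappa\nearrow\lambda}A(\kappa,\lambda)\varphi(\kappa)=\sqrt n\,\varphi(\lambda),\qquad
\sum_{\nu:\,\mu\nearrow\nu}A(\mu,\nu)\varphi(\nu)=\sqrt n\,\varphi(\mu).
\end{equation}

\emph{From here until Lemma~\ref{lem:finish} the parameter is a pair $(q,t)$.} Put $\eta\coloneqq\max(|q|,|t|,1/2)$ and
\[
B(a,l)\coloneqq\log\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},\qquad\text{so that}\qquad |B(a,l)|\le C\eta^{a+l}.
\]
Write $B_\lambda(s)\coloneqq B(a_\lambda(s),l_\lambda(s))$. We need three facts from \cite[Chapter~VI, (6.19), (6.24), (7.13$'$)]{Mac}.
\begin{enumerate}
\item[(M1)] We have $\|P_\lambda\|^{-2}=b_\lambda\coloneqq\exp\sum_{s\in\lambda}B_\lambda(s)$.
\item[(M2)] If $\lambda=\mu+s$, the coefficient of $P_\lambda$ in $p_1P_\mu$ is $\exp\sum(B_\lambda(s')-B_\mu(s'))$, the sum being over the cells $s'\in\mu$ in the column of $s$.
\item[(M3)] Define $P_{\nu/\mu}$ by $\<P_{\nu/\mu},h\>=b_\mu\<P_\nu,P_\mu h\>$ for all $h$. Then $P_{\nu/\mu}=\sum_T\psi_Tx^T$, summed over the semistandard tableaux of shape $\nu/\mu$. Here $\psi_T$ is the product of the $\psi_{\lambda/\kappa}$ over the successive horizontal strips of $T$, and
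\[
\log\psi_{\lambda/\kappa}=\sum_s\bigl(B_\kappa(s)-B_\lambda(s)\bigr),
\]
summed over the cells $s\in\kappa$ whose row meets $\lambda/\kappa$ and whose column does not.
\end{enumerate}

\subsection{Two estimates for Pieri coefficients}

\begin{lemma}\label{lem:one}
There are numbers $U(s)$ and $W(s,s')$, depending only on the cells, with $|U(s)|\le C$ and $|W(s,s')|\le C\eta^{|s-s'|}$, such that
\[
\log A(\mu,\mu+s)=U(s)+\sum_{s'\in\mu}W(s,s').
\]
In particular $A(\mu,\mu+s)\asymp1$. Also $b_{\mu+s}\asymp b_\mu$.
\end{lemma}

\begin{proof}
Let $s=(i,j)$ and $\lambda=\mu+s$. Let $\mathsf{col}$ and $\mathsf{row}$ be the sums of $B_\lambda(s')-B_\mu(s')$ over the cells of $\mu$ in the column and in the row of $s$. By (M1), $b_\lambda/b_\mu=\beta_1^{-1}e^{\mathsf{col}+\mathsf{row}}$. By (M2),
\[
A(\mu,\lambda)=\beta_1^{-1/2}(b_\mu/b_\lambda)^{1/2}e^{\mathsf{col}}=e^{(\mathsf{col}-\mathsf{row})/2}.
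\]
For $a,l\ge1$ put $V(a,l)\coloneqq B(a,l)-B(a-1,l)-B(a,l-1)+B(a-1,l-1)=O(\eta^{a+l})$. Telescoping along the arms in the first sum and along the legs in the second, we find
\begin{align*}
\mathsf{col}&=B(0,i-1)-B(0,0)+\sum_{(i',j')\in\mu,\ i'<i,\ j'>j}V(j'-j,\,i-i'),\\
\mathsf{row}&=B(j-1,0)-B(0,0)+\sum_{(i',j')\in\mu,\ i'>i,\ j'<j}V(j-j',\,i'-i).
\end{align*}
All the claims follow.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $r\ge1$. Then $A_r(\mu,\nu)=0$ unless $\mu\subset\nu$ and $|\nu/\mu|=r$, in which case
\[
|A_r(\mu,\nu)|\le C\eta^{\diam(\nu/\mu)/r}.
\]
\end{lemma}

\begin{proof}
We have $A_r(\mu,\nu)=\beta_r^{-1/2}(b_\nu/b_\mu)^{1/2}\<P_{\nu/\mu},p_r\>$, which gives the first claim. By Lemma~\ref{lem:one}, $b_\nu\asymp b_\mu$. The monomial expansion of $P_{\nu/\mu}$ is determined by the boundedly many tableaux with entries at most $r$. For each of them $\log\psi_T$ is bounded, because at most $r$ rows contribute and the arms along a row are distinct. So $A_r$ is bounded, and we may assume that $\Delta\coloneqq\diam(\nu/\mu)>r$.

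We can split $\nu/\mu=S_1\sqcup S_2$ into nonempty sets at distance $d\ge\Delta/r>1$. Otherwise, joining the cells at distance less than $\Delta/r$ would give a connected graph on $r$ vertices, and the diameter would be less than $\Delta$. Each $S_i$ is a union of connected components of $\nu/\mu$. Hence $\nu^i\coloneqq\mu\cup S_i$ is a partition, no row or column meets both $S_1$ and $S_2$, and a tableau $T$ of shape $\nu/\mu$ is the same as a pair of tableaux $(T_1,T_2)$ of shapes $\nu^1/\mu$ and $\nu^2/\mu$.

Compare the contributions of a cell $s\in\nu$ to $\log\psi_T$, $\log\psi_{T_1}$ and $\log\psi_{T_2}$. If the row and the column of $s$ both avoid $S_2$, the first two contributions are equal and the third is zero. The symmetric statement holds if they both avoid $S_1$. There remain at most $r^2$ cells $s$, whose row contains a cell $s_1$ of one of the $S_i$ and whose column contains a cell $s_2$ of the other. Such a cell lies in $\mu$, and
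\[
a_\mu(s)+l_\mu(s)\ge|s_1-s_2|-2r\ge d-2r .
\]
So its three contributions are $O(\eta^d)$. Therefore $\psi_T=\psi_{T_1}\psi_{T_2}+O(\eta^d)$, and all the monomial coefficients of $P_{\nu/\mu}-P_{\nu^1/\mu}P_{\nu^2/\mu}$ are $O(\eta^d)$. Finally, $p_r$ is orthogonal to any product of two homogeneous functions of positive degree. Hence $\<P_{\nu/\mu},p_r\>=O(\eta^d)$.
\end{proof}

\section{The growth process}\label{sec:growth}

For $\mu\nearrow\lambda\vdash n$ put $R(\mu,\lambda)\coloneqq\varphi(\lambda)/\varphi(\mu)$. By \eqref{eq:harm} and Lemma~\ref{lem:one},
\begin{equation}\label{eq:crude}
cn^{-1/2}\le R(\mu,\lambda)\le Cn^{1/2}.
\end{equation}
The goal of this section is a much better bound outside a very small set.

\begin{proposition}\label{prop:reg}
Fix $0<\delta\le1/4$. Call $\mu\vdash n$ \emph{regular} if $n^{-\delta}\le R(\mu,\mu+s)\le n^\delta$ for all its addable cells $s$. The partitions of $n$ that are not regular have measure $O(n^{-N})$ for every $N$.
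\end{proposition}

We view a standard tableau $T$ as a chain $\emptyset=\lambda^0\nearrow\dots\nearrow\lambda^n$, and we give it the weight $w(T)\coloneqq\prod_iA(\lambda^{i-1},\lambda^i)$. The total weight of the tableaux of shape $\lambda\vdash n$ is
\[
Z(\lambda)=\<(a_1^*)^n1,\widehat P_\lambda\>=\sqrt{n!}\,\varphi(\lambda).
\]
Let $\PP_\lambda$ and $\E_\lambda$ refer to the law $w(T)/Z(\lambda)$ on these tableaux.

By \eqref{eq:harm}, the numbers
\begin{equation}\label{eq:trans}
A(\mu,\lambda)R(\mu,\lambda)/\sqrt{|\lambda|}
\end{equation}
are the transition probabilities of a Markov chain $\emptyset=\lambda^0\nearrow\lambda^1\nearrow\cdots$, the \emph{growth process}. A tableau $T$ of shape $\lambda\vdash n$ has probability $M_n(\lambda)w(T)/Z(\lambda)$. So $\lambda^n$ has law $M_n$, and given $\lambda^n=\lambda$ the path has law $\PP_\lambda$.

If $s$ is a removable cell of the shape of $T$, let $T\setminus s$ be obtained by deleting $s$ and standardizing. By Lemma~\ref{lem:one},
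\[
\log w(T)=\sum_sU(s)+\sum_{T(s')<T(s)}W(s,s').
\]
Therefore, whatever the entry of $s$,
\begin{equation}\label{eq:delete}
w(T)\asymp w(T\setminus s).
\end{equation}

\begin{definition}
Let $T$ be a standard tableau of shape $\mu\vdash n$ and let $s$ be addable to $\mu$. The \emph{age} of $s$ is
\[
\mathsf{age}(T,s)\coloneqq n+1-\max T(s'),
\]
where $s'$ runs over the cells of $\mu$ immediately above and immediately to the left of $s$ (an empty maximum is $0$).
\end{definition}

Exactly $\mathsf{age}(T,s)$ standard tableaux $T^+$ of shape $\mu+s$ satisfy $T^+\setminus s=T$. Thus \eqref{eq:delete} gives
\begin{equation}\label{eq:age}
R(\mu,\mu+s)=\frac{Z(\mu+s)}{\sqrt{n+1}\,Z(\mu)}\asymp\frac{\E_\mu\,\mathsf{age}(T,s)}{\sqrt{n+1}} .
\end{equation}

If $s=(i,j)$ is addable to $\mu$, then the last cell of row $i-1$ and the last cell of column $j-1$ are removable, when they exist. We call them the \emph{neighbours} of $s$. A removable cell is a neighbour of at most two addable cells.

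\begin{lemma}\label{lem:prop}
Every addable cell $s$ of $\mu\ne\emptyset$ has a neighbour $s'$ with $R(\mu-s',\mu)\le C\,R(\mu,\mu+s)$.
\end{lemma}

\begin{proof}
Let $n=|\mu|$ and $y=\E_\mu\,\mathsf{age}(T,s)\ge1$. With probability at least $1/2$ the age is at most $2y$. In that case some neighbour of $s$ has entry at least $n+1-2y$, as entries increase along rows and columns. So for one fixed neighbour $s'$ we have $\PP_\mu(T(s')\ge n+1-2y)\ge1/4$.

This event leaves at most $2y$ values for $T(s')$. For each value the map $T\mapsto T\setminus s'$ is injective, so \eqref{eq:delete} gives $Z(\mu)\le Cy\,Z(\mu-s')$. Hence $R(\mu-s',\mu)\le Cy/\sqrt n$, and we conclude by \eqref{eq:age}.
\end{proof}

\begin{lemma}\label{lem:low}
Fix $k\ge1$. For all $n\ge k$ and $y>0$,
\[
M_n\{\mu\mid R(\mu,\mu+s)\le y\text{ for some }s\}\le C\sqrt n\,y^{2k}.
\]
\end{lemma}

\begin{proof}
Take such a $\mu$ and such a cell $s_0$. Applying Lemma~\ref{lem:prop} $k$ times, we remove cells $s_1,\dots,s_k$, each a neighbour of the previous one. We reach $\kappa\vdash n-k$ with $\varphi(\mu)\le Cy^k\varphi(\kappa)$. Given $\kappa$, there are $O(\sqrt n)$ choices for $s_k$, and then at most two for each of $s_{k-1},\dots,s_1$. So $\kappa$ arises from $O(\sqrt n)$ partitions $\mu$. Now square the inequality and sum, using $\sum_\kappa\varphi(\kappa)^2=1$.
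\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
For the lower bound on $R$, use Lemma~\ref{lem:low} with $y=n^{-\delta}$ and $k$ large.

For the upper bound put $L\coloneqq\lfloor n^{1/2+\delta/2}\rfloor$. Run the growth process up to time $n$, and let $\mathcal O$ be the event that some addable cell of $\lambda^n$ has age greater than $L$. Such a cell is addable to $\lambda^m$ for all $n-L\le m\le n$.

By Lemma~\ref{lem:low}, outside an event of probability $O(n^{-N})$ for every $N$, we have $R(\lambda^m,\lambda^m+s)\ge n^{-\delta/4}$ for all these $m$ and all addable $s$. Whenever this inequality holds, the cell $s$ is added at the next step with probability at least $cn^{-1/2-\delta/4}$, by \eqref{eq:trans}. By the Markov property, a given cell is addable, satisfies the inequality and is not added at $L$ consecutive steps with probability at most
\[
(1-cn^{-1/2-\delta/4})^L\le\exp(-cn^{\delta/4}).
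\]
There are at most $(n+1)^2$ cells to consider. Hence $\PP(\mathcal O)=O(n^{-N})$ for every $N$.

Now suppose that $R(\mu,\mu+s)>n^\delta$. For large $n$, \eqref{eq:age} gives $\E_\mu\,\mathsf{age}(T,s)\ge2L$. The age is at most $n+1$, so $\PP_\mu(\mathcal O)\ge1/(n+1)$. The measure of these $\mu$ is therefore at most $(n+1)\PP(\mathcal O)$.
\end{proof}

\section{The central limit theorem}\label{sec:CLT}

For a function $F$ on partitions set
\[
\cE_{r,n}(F)\coloneqq\sum_{\mu\vdash n-r,\ \nu\vdash n}|A_r(\mu,\nu)|\,\varphi(\mu)\varphi(\nu)\,\bigl(F(\nu)-F(\mu)\bigr)^2 .
\]
Call $F$ \emph{admissible} if it is a fixed Lipschitz function of finitely many $X_\rho$. The first estimate below reflects the fact that characters are eigenfunctions of the down-up chain, which Fulman \cite{Fu} used for Jack measures.

\begin{lemma}\label{lem:E1}
If $F$ is admissible, then $\E_nF^2=O(1)$ and $\cE_{1,n}(F)=O(n^{-1/2})$. Moreover $|F|$ is bounded on the partitions of $n$ by a polynomial in $n$.
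\end{lemma}

\begin{proof}
It is enough to take $F=X_\rho$ and $n>|\rho|$. Then $\E_nF^2=1$. Expanding the square and using \eqref{eq:harm} and \eqref{eq:Om},
\[
\cE_{1,n}(X_\rho)=2\sqrt n-2\<a_1^*\Omega_{n-1,\rho},\Omega_{n,\rho}\>=2\sqrt n-2\sqrt{n-|\rho|}\le\frac{2|\rho|}{\sqrt n}.
\]
Finally $\Omega_{n,\rho}$ is a constant multiple of $a^*_{\rho_1}a^*_{\rho_2}\cdots\Omega_{n-|\rho|}$. By Lemma~\ref{lem:local}, $\varphi(\lambda)X_\rho(\lambda)$ is thus a sum of polynomially many terms $O(\varphi(\mu))$, with $\mu\subset\lambda$ and $|\lambda/\mu|=|\rho|$. The last claim follows from \eqref{eq:crude}.
\end{proof}

\begin{proposition}\label{prop:Er}
If $F$ is admissible and $r\ge2$ is fixed, then $\cE_{r,n}(F)=O(n^{-1/4})$.
\end{proposition}

\begin{proof}
For each pair $\mu\subset\nu$ choose a chain $\mu=\kappa^0\nearrow\dots\nearrow\kappa^r=\nu$. We use Proposition~\ref{prop:reg} with $\delta=1/(4r)$.

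Suppose that some $\kappa^i$ with $i<r$ is not regular. By \eqref{eq:crude} and Lemmas~\ref{lem:local} and~\ref{lem:E1}, the term of $(\mu,\nu)$ is at most $n^{O(1)}\varphi(\kappa^i)^2$. Only $n^{O(1)}$ chains pass through a given $\kappa^i$. So these pairs contribute $O(n^{-N})$ for every $N$.

For the other pairs we have $\varphi(\mu)\varphi(\nu)\le n^{1/4}\varphi(\kappa^{i-1})\varphi(\kappa^i)$ for $1\le i\le r$. By Cauchy--Schwarz and Lemma~\ref{lem:local}, the term of $(\mu,\nu)$ is at most
\[
Cn^{1/4}\,\eta^{\diam(\nu/\mu)/r}\sum_{i=1}^r\varphi(\kappa^{i-1})\varphi(\kappa^i)\bigl(F(\kappa^i)-F(\kappa^{i-1})\bigr)^2 .
\]
Given $i$ and $(\kappa^{i-1},\kappa^i)$, at most $(2\Delta+1)^{2r}$ chains have $\diam(\nu/\mu)=\Delta$, and $\sum_\Delta(2\Delta+1)^{2r}\eta^{\Delta/r}$ converges. Since $A\asymp1$, these pairs contribute at most $Cn^{1/4}\sum_{i=1}^r\cE_{1,n-r+i}(F)=O(n^{-1/4})$.
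\end{proof}

For $r\ge2$, $\rho\in\cP$ and $m=m_r(\rho)$, put
\[
Y_{r,\rho}\coloneqq X_rX_\rho-\sqrt{m+1}\,X_{\rho\cup r}-\sqrt m\,X_{\rho\setminus r}.
\]

\begin{proposition}\label{prop:rec}
Under $M_n$ we have $Y_{r,\rho}\to0$ in probability.
\end{proposition}

\begin{proof}
Put $\cB(F,G)\coloneqq\sum A_r(\mu,\nu)\varphi(\mu)\varphi(\nu)F(\mu)G(\nu)$, summed over $\mu\vdash n-r$ and $\nu\vdash n$. For admissible $F$ and $G$, the quantity
\[
\cB(FG,1)+\cB(1,FG)-\cB(F,G)-\cB(G,F)=\sum A_r(\mu,\nu)\varphi(\mu)\varphi(\nu)\bigl(F(\nu)-F(\mu)\bigr)\bigl(G(\nu)-G(\mu)\bigr)
\]
is $O(n^{-1/4})$, by Cauchy--Schwarz and Proposition~\ref{prop:Er}. Take $G=X_\rho$. By \eqref{eq:Om} and \eqref{eq:ladder},
\begin{align*}
\cB(FX_\rho,1)&=0, & \cB(1,FX_\rho)&=\E_n[FX_rX_\rho],\\
\cB(F,X_\rho)&=\sqrt m\,\E_{n-r}[FX_{\rho\setminus r}], & \cB(X_\rho,F)&=\sqrt{m+1}\,\E_n[FX_{\rho\cup r}].
\end{align*}

In the growth process the mean of $(F(\lambda^n)-F(\lambda^{n-1}))^2$ is $\cE_{1,n}(F)/\sqrt n=O(1/n)$, and the same holds for $X_{\rho\setminus r}$. Both functions are bounded in $L^2$. So replacing $\E_{n-r}$ by $\E_n$ above costs $O(n^{-1/2})$. We have proved that
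\[
\E_n[F\,Y_{r,\rho}]\to0\qquad\text{for every admissible }F.
\]

Now let $\chi\ge0$ be a smooth compactly supported function of the characters occurring in $Y_{r,\rho}$, equal to $1$ on a large cube. Then $F=\chi Y_{r,\rho}$ is admissible, so $\E_n[\chi Y_{r,\rho}^2]\to0$. The characters are bounded in $L^2$, so they lie in the cube with probability as close to $1$ as we wish, uniformly in $n$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:finish}
For a parameter of either kind, if every $Y_{r,\rho}$ tends to $0$ in probability, then Theorem~\ref{thm:CLT} holds.
\end{lemma}

\begin{proof}
The $X_\rho$ are tight. Hence \eqref{eq:Herm} and induction on the number of parts give $X_\rho-H_\rho(X)\to0$ in probability. Let $\xi$ be a subsequential limit in law of $X$. Along this subsequence $X_\rho$ converges in law to $H_\rho(\xi)$, and it is bounded in $L^2$. So $H_\rho(\xi)$ is integrable, and $\E H_\rho(\xi)=\lim\E_nX_\rho=0$ for $\rho\ne\emptyset$. Thus $\xi$ has the moments of independent standard Gaussian variables, and these moments determine the law.
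\end{proof}

This proves Theorem~\ref{thm:CLT} for a pair $(q,t)$. For a Jack parameter, the hypothesis of Lemma~\ref{lem:finish} is verified in the Appendix.

\section{The connection coefficients}\label{sec:conn}

\begin{definition}\label{def:good}
Let $j\ge1$ be an integer. A partition $\lambda$ is \emph{$j$-good} for a parameter if
\begin{enumerate}
\item $|X_\rho(\lambda)|\le j\exp(|\rho|^{2/3})$ for all $\rho\in\cP$, and
\item $|X_\rho(\lambda)-H_\rho(X(\lambda))|\le e^{-j^3}$ for all $\rho\in\cP$ with $|\rho|\le j^3$.
\end{enumerate}
\end{definition}

By Chebyshev's inequality, (1) fails with probability at most $j^{-2}\sum_\rho\exp(-2|\rho|^{2/3})=O(j^{-2})$. For fixed $j$, the probability that (2) fails tends to $0$, by Theorem~\ref{thm:CLT}. So if $j=j(n)$ tends to infinity slowly enough, the $j$-good partitions are typical. We can use the same $j(n)$ for finitely many parameters and finitely many sizes tending to infinity with $n$. We also require $j^3\le\log n$.

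\begin{lemma}\label{lem:Mehler}
Let $0<\tau<1$ and $0<\theta_r\le\tau^r$. Suppose that $|x_r|,|y_r|\le2j\exp(r^{2/3})$ for all $r\ge2$. Then, with constants depending only on $\tau$,
\[
\cK_\theta(x,y)\ge e^{-Cj^2}\qquad\text{and}\qquad
\Bigl|\cK_\theta(x,y)-\sum_{|\rho|\le j^3}\theta_\rho H_\rho(x)H_\rho(y)\Bigr|\le e^{Cj^2-cj^3}.
\]
\end{lemma}

\begin{proof}
For $0\le\vartheta\le\tau$ and real $v,v'$, formula \eqref{eq:Mehler} gives $|\log K_\vartheta(v,v')|\le C\vartheta(1+v^2+v'^2)$. This proves the first inequality. Applying it to $\vartheta_r=\tau^{-r/2}\theta_r\le\tau^{r/2}$, we also get
\[
\sum_{\rho\in\cP}\tau^{-|\rho|/2}\theta_\rho H_\rho(x)^2=\prod_{r\ge2}K_{\vartheta_r}(x_r,x_r)\le e^{Cj^2},
\]
and likewise for $y$. By Cauchy--Schwarz, the series $\sum_\rho\theta_\rho H_\rho(x)H_\rho(y)$ converges absolutely, so its sum is $\cK_\theta(x,y)$. Its terms with $|\rho|>j^3$ contribute at most $\tau^{j^3/2}e^{Cj^2}$.
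\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
The formula for the norms of the power sums gives $\|p_1^n\|\,\Omega_{n,\rho}=\theta_\rho\|p_1^n\|'\,\Omega'_{n,\rho}$. By \eqref{eq:X} and \eqref{eq:Om} for the second parameter,
\[
\|p_1^n\|'\,\Omega'_{n,\rho}=\sum_\lambda M'_n(\lambda)X'_\rho(\lambda)\,\frac{n!}{f'_\lambda}P'_\lambda .
\]
Substituting in \eqref{eq:X}, we obtain the exact formula
\begin{equation}\label{eq:D2}
u_{\mu\lambda}=\frac{f_\mu}{f'_\lambda}M'_n(\lambda)\,D(\mu,\lambda),\qquad
D(\mu,\lambda)\coloneqq\sum_{\rho\in\cP}\theta_\rho X_\rho(\mu)X'_\rho(\lambda).
\end{equation}

By \eqref{eq:hyp} we have $\theta_\rho\le\tau^{|\rho|}$ for some $\tau<1$. Let $\cT_n$ and $\cT'_n$ be the sets of $j(n)$-good partitions for the two parameters, and let $\mu\in\cT_n$ and $\lambda\in\cT'_n$. By Definition~\ref{def:good}(1), the terms of $D$ with $|\rho|>j^3$ contribute at most
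\[
j^2\sum_{d>j^3}\tau^de^{O(d^{2/3})}\le Cj^2e^{-cj^3}.
\]
In the other terms, replacing $X_\rho$ and $X'_\rho$ by $H_\rho(X)$ and $H_\rho(X')$ costs $O(je^{-j^3})$ in total. Lemma~\ref{lem:Mehler} now gives
\[
\frac{D(\mu,\lambda)}{\cK_\theta(X(\mu),X'(\lambda))}=1+O\bigl(e^{Cj^2-cj^3}\bigr)=1+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conn}]
Put $G_r(v)\coloneqq(1-v^r)/(1-v)^r$. For $r\ge2$ this function is positive and strictly increasing on $(-1,1)$, because
\[
(\log G_r)'(v)=\frac{r(1-v^{r-1})}{(1-v)(1-v^r)}>0 .
\]
In case (1) we therefore have
\[
\theta_r^2=\frac{G_r(q')\,G_r(t)}{G_r(q)\,G_r(t')}<1\qquad\text{and}\qquad
\lim_{r\to\infty}\theta_r^{2/r}=\frac{(1-q)(1-t')}{(1-q')(1-t)}<1,
\]
so \eqref{eq:hyp} holds. Schur functions correspond to $q'=t'=q$. In case (2) we have $\theta_r^2=(\alpha/\alpha')^{r-1}$, so \eqref{eq:hyp} holds again.

For the last statement, the product of $q$-integers in \eqref{eq:Hag} is positive for $q>0$. If $q<1$, apply (1) with $t=q^k<q$. If $q>1$, use $P_\mu(x;q,t)=P_\mu(x;q^{-1},t^{-1})$ \cite[Chapter~VI, (4.14)]{Mac}. As $q\to1$, $P_\mu(x;q,q^k)$ tends to the Jack polynomial with $\alpha=1/k$, and (2) applies with $\alpha'=1$.
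\end{proof}

\section{The structure constants}\label{sec:LR}

We keep the notation of Theorem~\ref{thm:LR}. For $\rho,\sigma\in\cP$ put $d\coloneqq|\rho|+|\sigma|$ and
\[
\omega(\rho,\sigma)\coloneqq\gamma_1^{|\rho|}\gamma_2^{|\sigma|}\prod_{r\ge2}\binom{m_r(\rho\cup\sigma)}{m_r(\rho)},\qquad
\omega_n(\rho,\sigma)\coloneqq\frac{(n_1)_{|\rho|}(n_2)_{|\sigma|}}{(n)_d}\prod_{r\ge2}\binom{m_r(\rho\cup\sigma)}{m_r(\rho)} .
\]
Here $(n)_d$ is the falling factorial, and $\omega_n\coloneqq0$ if $d>n$.

\begin{lemma}\label{lem:omega}
Let $\tau\coloneqq(1-\varepsilon)^{1/4}$. Then $\theta_r\le\tau^r$, $\omega(\rho,\sigma)\le\tau^{2d}$ and $\omega_n(\rho,\sigma)\le(2+d^2)\,\omega(\rho,\sigma)$. If $d\le\log n$, then $\omega_n=\omega\cdot(1+O(d^2/n))$.
\end{lemma}

\begin{proof}
We have $\theta_r^2\le(1-\varepsilon)^{r-1}\le\tau^{2r}$. The binomial theorem gives $\sum_{\rho\cup\sigma=\pi}\omega(\rho,\sigma)=\theta_\pi^2$, whence the second bound. The last claim is immediate.

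For the third bound we may assume $|\rho|\le n_1$ and $|\sigma|\le n_2$. If $d\le\sqrt n$, then $(n)_d\ge n^d/2$, so $\omega_n\le2\omega$. In general
\[
\frac{\omega_n}{\omega}=\frac{\binom{n-d}{n_1-|\rho|}\gamma_1^{n_1-|\rho|}\gamma_2^{n_2-|\sigma|}}{\binom n{n_1}\gamma_1^{n_1}\gamma_2^{n_2}}\le n+1,
\]
because the numerator is a probability and the denominator is the largest mass of a binomial law on $\{0,\dots,n\}$. This settles the case $d>\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
From the norms of the power sums we get
\[
\|p_1^{n_1}\|\,\Omega_{n_1,\rho}\cdot\|p_1^{n_2}\|\,\Omega_{n_2,\sigma}=\sqrt{\omega_n(\rho,\sigma)}\;\|p_1^n\|\,\Omega_{n,\rho\cup\sigma}.
\]
Multiply the expansions \eqref{eq:X} of $P_\lambda$ and $P_\mu$, and return to the basis $P_\nu$ as in \eqref{eq:D2}. This gives
\begin{equation}\label{eq:D3}
g^\nu_{\lambda\mu}=\binom n{n_1}\frac{f_\lambda f_\mu}{f_\nu}M_n(\nu)\,D(\lambda,\mu,\nu),\qquad
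D(\lambda,\mu,\nu)\coloneqq\sum_{\rho,\sigma\in\cP}\sqrt{\omega_n(\rho,\sigma)}\,X_\rho(\lambda)X_\sigma(\mu)X_{\rho\cup\sigma}(\nu).
\end{equation}

Let $\lambda$, $\mu$ and $\nu$ be $j(n)$-good. There are $e^{O(\sqrt d)}$ pairs $(\rho,\sigma)$ with a given $d$. By Lemma~\ref{lem:omega} and Definition~\ref{def:good}, we can make three changes in $D$:
\begin{itemize}
\item discarding the terms with $d>j^3$ costs $O(j^3e^{-cj^3})$;
\item replacing $\omega_n$ by $\omega$ in the other terms costs $O(j^9/n)=O(j^9e^{-j^3})$;
\item replacing the three characters by Hermite polynomials costs $O(j^2e^{-j^3})$.
\end{itemize}

The generating function of the Hermite polynomials gives, for $v_1^2+v_2^2=1$, the addition formula
\[
H_m(v_1x+v_2y)=\sum_{i=0}^m\binom mi^{1/2}v_1^iv_2^{m-i}H_i(x)H_{m-i}(y).
\]
Using it for each $r$, with $v_i=\gamma_i^{r/2}/\theta_r$, we find
\[
\sum_{\rho\cup\sigma=\pi}\sqrt{\omega(\rho,\sigma)}\,H_\rho(X(\lambda))H_\sigma(X(\mu))=\theta_\pi H_\pi(z(\lambda,\mu)).
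\]
Hence
\[
D(\lambda,\mu,\nu)=\sum_{|\pi|\le j^3}\theta_\pi H_\pi(z(\lambda,\mu))H_\pi(X(\nu))+O(e^{-cj^3}).
\]
Since $|z_r|\le\sqrt2\,j\exp(r^{2/3})$, Lemma~\ref{lem:Mehler} shows that $D=(1+o(1))\,\cK_\theta(z(\lambda,\mu),X(\nu))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mass}]
Let all the partitions be independent, each with its Plancherel law. By \eqref{eq:D2} and \eqref{eq:D3}, the mean in question is $\E\min(D,0)$. Its absolute value is at most $\PP(D<0)^{1/2}(\E D^2)^{1/2}$, and we have proved that $\PP(D<0)\to0$. By orthonormality, $\E D^2$ is at most $\sum_\rho\theta_\rho^2$ in the first case and equals $\sum_{\rho,\sigma}\omega_n(\rho,\sigma)$ in the second. These sums are bounded, by \eqref{eq:hyp} and Lemma~\ref{lem:omega}.
\end{proof}

\begin{remark}
For $q=t$, the formula for $\E D^2$ in the second case is the identity of Harris and Willenbring \cite{HW} for the sum of the squares of the Littlewood--Richardson coefficients, which was used in \cite{PPY}.
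\end{remark}

\section{Open problems}\label{sec:open}

The main problem is of course to treat the exceptional partitions in Conjectures~\ref{conj:H}, \ref{conj:AH} and~\ref{conj:M}. For the first two, this must use the integrality hypothesis, which our argument never sees.

Two smaller questions may be within reach. The first is to bound the measure of the exceptional sets, which requires estimates in Section~\ref{sec:CLT} that are uniform in $\rho$. The second concerns the reverse inequality $\alpha>\alpha'$, for which \eqref{eq:hyp} fails: does a positive proportion of the connection coefficients become negative?

\section*{Appendix: the Jack case}

We prove Theorem~\ref{thm:CLT} for a Jack parameter $\alpha$. The Gaussian limit is a theorem of Do\l\k{e}ga and F\'eray \cite[Theorem~1.2]{DF}, and we claim no novelty for this case. We include a short proof of the exact form that we use. It relies on the operators of Nazarov and Sklyanin, which were applied to Jack measures by Moll \cite{Mo}.

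Put $p_0\coloneqq0$ and $p_{-r}\coloneqq\alpha r\,\partial/\partial p_r$. Thus $p_r=\sqrt{\alpha r}\,a_r^*$ and $p_{-r}=\sqrt{\alpha r}\,a_r$ as operators. Let $\mathsf L$ be the matrix with entries
\[
\mathsf L_{ij}\coloneqq p_{j-i}+(\alpha-1)\,j\,\delta_{ij}\qquad(i,j\ge0).
\]
Nazarov and Sklyanin \cite{NS} proved that the Jack polynomials are eigenvectors of all the operators $I_k\coloneqq(\mathsf L^k)_{00}$.

Expand $I_k$ as a sum over paths of $k$ steps from $0$ to $0$ in $\mathbb N$, and apply it to $\Omega_{n,\rho}$ with $\rho$ fixed. As the factors of a path act, the height plus the sum of the parts greater than $1$ changes by at most $1$ at each step. So only boundedly many paths contribute. A step $\pm1$ gives a factor $\sqrt{\alpha n}\,(1+O(1/n))$, and any other step gives a bounded factor.

Let $N_{k,r}$ be the number of paths with one step $+r$ and all other steps $\pm1$. By reversal, it is also the number of such paths with one step $-r$. We have $N_{k,k-1}=1$, and $N_{k,r}=0$ for $r\ge k$. Up to an error $O(n^{k/2-1})$, the paths whose steps are all $\pm1$, except possibly for one step $0$, act by a scalar $e_{k,n}$ independent of $\rho$. The paths with at least two steps other than $\pm1$ contribute $O(n^{k/2-1})$. Therefore, in norm,
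\[
\frac{I_k-e_{k,n}}{(\alpha n)^{(k-1)/2}}\,\Omega_{n,\rho}
=\sum_{r=2}^{k-1}N_{k,r}\sqrt{\alpha r}\,\Bigl(\sqrt{m_r(\rho)+1}\,\Omega_{n,\rho\cup r}+\sqrt{m_r(\rho)}\,\Omega_{n,\rho\setminus r}\Bigr)+O(n^{-1/2}).
\]

This system is triangular, with coefficients independent of $n$ and $\rho$. So for each $r\ge2$ some linear combination of the operators on the left sends every $\Omega_{n,\rho}$ to the bracket of index $r$, up to $O(n^{-1/2})$. This combination acts on $P_\lambda$ by a scalar $\Theta_r(\lambda)$. By \eqref{eq:Om}, with $m=m_r(\rho)$,
\[
\E_n\Bigl[\bigl(\Theta_rX_\rho-\sqrt{m+1}\,X_{\rho\cup r}-\sqrt m\,X_{\rho\setminus r}\bigr)^2\Bigr]=O(1/n).
\]
The case $\rho=\emptyset$ shows that $\Theta_r-X_r\to0$ in $L^2$. Hence $Y_{r,\rho}\to0$ in $L^1$, and Lemma~\ref{lem:finish} applies.

\begin{thebibliography}{HKOY}

\bibitem[AHW]{AHW} P. Alexandersson, J. Haglund and G. Wang, \emph{Some conjectures on the Schur expansion of Jack polynomials}, J. Comb. \textbf{12} (2021); arXiv:1810.12763.

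\bibitem[AAR]{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special functions}, Cambridge University Press, 1999.

\bibitem[AH]{AH} M. Anshelevich and Y.-C. Huang, \emph{Gaussian ensembles, Jack extreme characters, and Jack positivity}, arXiv:2612.40890.

\bibitem[Bh]{Bh} A. Bhattacharya, \emph{Haglund's positivity conjecture for multiplicity one pairs}, preprint, 2022.

\bibitem[BC]{BC} A. Borodin and I. Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields \textbf{158} (2014), 225--400.

\bibitem[DF]{DF} M. Do\l\k{e}ga and V. F\'eray, \emph{Gaussian fluctuations of Young diagrams and structure constants of Jack characters}, Duke Math. J. \textbf{165} (2016), 1193--1282.

\bibitem[Fu]{Fu} J. Fulman, \emph{Stein's method, Jack measure, and the Metropolis algorithm}, J. Combin. Theory Ser. A \textbf{108} (2004), 275--296.

\bibitem[HKOY]{HKOY} J. Haglund, J. S. Kim, J. Oh and M. Yoo, \emph{The $e$-expansion of integral form Macdonald polynomials}, arXiv:2610.34772.

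\bibitem[HW]{HW} P. E. Harris and J. F. Willenbring, \emph{Sums of squares of Littlewood--Richardson coefficients and $GL_n$-harmonic polynomials}, in: Symmetry: representation theory and its applications, Birkh\"auser, 2014.

\bibitem[He]{He} J. He, \emph{A characteristic map for the symmetric space of symplectic forms over a finite field}, Int. Math. Res. Not. (2022).

\bibitem[IO]{IO} V. Ivanov and G. Olshanski, \emph{Kerov's central limit theorem for the Plancherel measure on Young diagrams}, in: Symmetric functions 2001, Kluwer, 2002, 93--151.

\bibitem[Ke]{Ke} S. Kerov, \emph{Gaussian limit for the Plancherel measure of the symmetric group}, C. R. Acad. Sci. Paris S\'er. I \textbf{316} (1993), 303--308.

\bibitem[LS]{LS} S. Luo and M. Sellke, \emph{The Saxl conjecture for fourth powers via the semigroup property}, J. Algebraic Combin. \textbf{45} (2017), 33--80.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

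\bibitem[Mat]{Mat} K. Matveev, \emph{Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture}, Ann. of Math. \textbf{189} (2019), 277--316.

\bibitem[Mo]{Mo} A. Moll, \emph{Gaussian asymptotics of Jack measures on partitions from weighted enumeration of ribbon paths}, arXiv:2010.13258.

\bibitem[NS]{NS} M. Nazarov and E. Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA \textbf{9} (2013), 078.

\bibitem[PPY]{PPY} I. Pak, G. Panova and D. Yeliussizov, \emph{On the largest Kronecker and Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A \textbf{165} (2019), 44--77.

\bibitem[Sl]{Sl} Z. Slonim, \emph{Kronecker coefficients of large degree and Littlewood--Richardson inequalities}, arXiv:2611.11593.

\bibitem[St]{St} R. P. Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

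\bibitem[Y12]{Yoo12} M. Yoo, \emph{A combinatorial formula for the Schur coefficients of the integral form of the Macdonald polynomials in the two column and certain hook cases}, Ann. Comb. \textbf{16} (2012).

\bibitem[Y15]{Yoo15} M. Yoo, \emph{Schur coefficients of the integral form Macdonald polynomials}, Tokyo J. Math. \textbf{38} (2015).

\end{thebibliography}

\end{document}
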